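# Unsolvable orbit and isomorphism problems for free-abelian times free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for suitable $n$ and $m$, no algorithm decides whether two finitely generated subgroups of $F_n\times\mathbb Z^m$ differ by an automorphism. We also show that, for suitable $n$ and $m$, the isomorphism problem for the mapping tori $(F_n\times\mathbb Z^m)\rtimes\mathbb Z$ is unsolvable. Both results come from an orbit problem for automorphisms of free groups acting on the homology of cyclic covers. The main step builds Mihailova's fibre product from two explicit groups of pure symmetric automorphisms of $F_3$.

## 1 Introduction

Many decision problems that are solvable for $F_n$ and for $\mathbb Z^m$ remain solvable for $F_n\times\mathbb Z^m$. Delgado and Ventura [DV13] solve the membership problem, the subgroup intersection problem and the Whitehead problem for elements. Carvalho and Delgado [CD24] solve the twisted conjugacy problem and Brinkmann's orbit problems, and deduce that every mapping torus of $F_n\times\mathbb Z^m$ has solvable conjugacy problem.

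We study two problems that these results leave open. The first is the Whitehead problem for subgroups: given two finitely generated subgroups, decide whether an automorphism maps one onto the other. For $\mathbb Z^m$ this is linear algebra, and for $F_n$ it was solved by Gersten [Ger84]. The version for tuples of conjugacy classes is solvable in every right-angled Artin group, by Day [Day14]. We show that Gersten's theorem does not survive a free abelian direct factor.

**Theorem A.** *There are $n,m$ such that the Whitehead problem for finitely generated subgroups of $F_n\times\mathbb Z^m$ is unsolvable.*

The second is the isomorphism problem for mapping tori. For the groups $\mathbb Z^m\rtimes\mathbb Z$ it is solvable by Segal [Seg90]. The closest negative results we know concern free-by-free groups [Mil71] and the groups $\mathbb Z^4\rtimes F_{15}$ [Lev08], the latter anticipated by Zimmermann. There, a non-abelian free quotient carries the undecidability. We need only a cyclic quotient.

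**Theorem B.** *There are $n,m$ such that no algorithm decides whether two automorphisms of $F_n\times\mathbb Z^m$ have isomorphic mapping tori. For the same $n,m$, the conjugacy problems in $\operatorname{Aut}(F_n\times\mathbb Z^m)$ and $\operatorname{Out}(F_n\times\mathbb Z^m)$ are unsolvable.*

More precise versions are Theorems 4.1 and 4.3. The automorphisms in Theorem B have order $12$ on $\mathbb Z^m$, and they all induce the same root of a Dehn twist on $F_n$. Conjugacy is decidable in $\operatorname{GL}_m(\mathbb Z)$ [Gru80] and for roots of Dehn twists [KLV01], so the difficulty lies entirely in the interaction of the two factors.

Our source of undecidability is Mihailova's fibre product [Mih58], as in [Lev08]. It cannot be inserted directly, since $F_n\times\mathbb Z^m$ does not contain $F_2\times F_2$. We obtain it, up to finite index, as an image of the stabiliser of a subspace in the homology of finite covers. Representations of this kind are studied in [GL09], and for braid groups in [DM86] and [McM13]. That monodromy groups can be non-arithmetic fibre products goes back to Nori [Nor86].

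Section 2 describes the representations we need and a class of subgroups that can be defined from them. In Section 3 we show that this class contains a Mihailova subgroup and deduce an unsolvable orbit problem. Section 4 derives Theorems A and B, and Section 5 lists further questions.

## 2 Preliminaries

### 2.1 Pairs of unipotent matrices

We write elements of $\operatorname{PGL}_2$ as matrices or as Möbius maps, and put $\Gamma=\operatorname{PSL}_2(\mathbb Z)$. For an integer $t\neq0$ let
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L_t=\begin{pmatrix}1&0\\-t&1\end{pmatrix}.$$
Define $\iota_t\colon F(p,q)\to\Gamma$ by $p\mapsto U$, $q\mapsto L_t$, and call its image $G_t$. By ping-pong, $\iota_t$ is injective for $|t|\geq4$. The group $G_4$ has finite index in $\Gamma$. We put
$$[s,t]=\{(\iota_s(f),\iota_t(f)) : f\in F(p,q)\}\leq\Gamma^2 .$$
Replacing $q$ by $q^{-1}$ shows that $G_{-t}=G_t$ and $[-s,-t]=[s,t]$.

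For unipotent matrices $A,A'$ over a number field $k$, let $\kappa(A,A')=2-\operatorname{tr}(AA')$. If $\kappa(A,A')=t\ne0$, then $(A,A')$ is conjugate to $(U,L_t)$ in $\operatorname{GL}_2(k)$: take suitably scaled fixed vectors as a basis. We have $\kappa(A^r,A'^s)=rs\,\kappa(A,A')$. If $A$ is the map $x\mapsto x\pm\det(v,x)v$, then
$$\kappa(gAg^{-1},hAh^{-1})=\frac{\det(gv,hv)^2}{\det g\,\det h}.\tag{1}$$

### 2.2 Pure symmetric automorphisms

Consider a free product $\langle a\rangle*\langle b\rangle*\langle c\rangle$ of non-trivial cyclic groups. An automorphism is *pure symmetric* if it sends each of $a,b,c$ to a conjugate of itself. A *partial conjugation* conjugates one generator by another and fixes the other two generators. Let $T_{ab}$ conjugate $a$ and $b$ by $ab$ and fix $c$, and define $T_{bc}$ likewise.

**Theorem 2.1.**

1. *The group of pure symmetric automorphisms is generated by the partial conjugations.*
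2. *Suppose the three factors are all infinite or all of order $12$. Then a pure symmetric automorphism fixing $abc$ lies in $\langle T_{ab},T_{bc}\rangle$ up to an inner automorphism.*

Part 1 goes back to Fouxe-Rabinovitch; see [MM96]. Part 2 follows from the fact that such an automorphism is induced by a pure mapping class of the sphere with four marked points. This is Artin's theorem [Art47] in the first case and the Dehn–Nielsen theorem for Fuchsian groups [MH75] in the second.

### 2.3 Blocks

Let $V=F(a,b,c)$. A *block* consists of a surjection $\theta\colon V\to\mathbb Z/12$, a group $B\leq\operatorname{Aut}(V)$ preserving $\theta$, and a set of divisors of $12$ called *ports*. We use three types.

| Type | $(\theta(a),\theta(b),\theta(c))$ | Elements of $B$ | Ports |
|---|---|---|---|
| I | $(0,0,1)$ | preserve $\langle a,b\rangle$, fix $aba^{-1}b^{-1}$ and $c$ | $2,3,4,6,12$ |
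| II | $(1,-1,1)$ | pure symmetric, fix $abc$ | $2,3,4,6$ |
| III | $(3,3,1)$ | pure symmetric, fix $c$ | $2,6$ |

Let $R=\ker\theta$, and let $\tau$ be the automorphism of $H_1(R;\mathbb Q)$ given by conjugation by an element of $\theta^{-1}(1)$. Put $\xi_d=e^{2\pi i/d}$ and $k_d=\mathbb Q(\xi_d)$. Let $E_d$ be the summand of $H_1(R;\mathbb Q)$ on which the eigenvalues of $\tau$ have order $d$. It is a $k_d$-vector space with $\xi_d$ acting as $\tau$, and $B$ acts on it by a $k_d$-linear representation $\rho_d$.

The *module* of the block is the sum of the $E_d$ over its ports. We view it as a quotient of $H_1(R;\mathbb Q)$, and also refer to its summands as ports.

Write $\zeta=\xi_6$ and $\delta=2\zeta-1=\sqrt{-3}$, and define
$$\alpha(z)=2-z,\qquad\gamma(z)=\zeta z,\qquad\nu(z)=1/z.$$

**Lemma 2.2.** *Every port has dimension $2$ over $k_d$, and $\det\rho_d$ takes values in roots of unity. In suitable bases, which we fix, the following hold.*

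1. *In type I, every $\rho_d$ is the natural surjection $B\to\operatorname{SL}_2(\mathbb Z)$.*
2. *In type II, the projective image of $(\rho_2,\rho_3,\rho_4,\rho_6)$ is the image of $(\iota_4,\iota_3,\iota_2,\iota_1)$.*
3. *In type III, the projective image of $(\rho_6,\rho_2)$ is*
$$Q=\langle(\alpha,\alpha),\ (\nu\alpha\nu,\nu\alpha\nu),\ (\gamma,\gamma^3)\rangle .$$

*Proof.* In type I, $R$ is the free product of $\langle c^{12}\rangle$ and the twelve groups $c^l\langle a,b\rangle c^{-l}$. Hence $E_d=k_d\otimes H_1(\langle a,b\rangle)$ for $d\neq1$. The automorphisms $a\mapsto ab$ and $b\mapsto ba$ lie in $B$, and their images generate $\operatorname{SL}_2(\mathbb Z)$.

In the other types, $B$ preserves a lattice in $E_d$. So the determinants are units of $\mathbb Z[\xi_d]$, which are roots of unity for $d=2,3,4,6$.

By inflation–restriction, the dual of $E_d$ is $H^1(V;k_d)$, where $V$ acts by $\chi=\xi_d^{\theta}$. A two-dimensional representation is projectively equivalent to its dual, so we may compute there. A cocycle is an affine action of $V$ on $k_d$ with linear part $\chi$. As $\chi(a),\chi(b),\chi(c)\neq1$, it is given by three arbitrary centres of rotation $p_a,p_b,p_c$. Thus $H^1$ is the space of such triples modulo translation. Conjugating a generator by $x$ moves its centre by the affine map $x$. Inner automorphisms act as scalars.

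In type II, put $X=p_a-p_b$ and $Y=p_b-p_c$. Then $ab$ and $bc$ are the translations by $(1-\xi_d)X$ and $(1-\xi_d^{-1})Y$. So $T_{ab}$ and $T_{bc}$ act by
$$(X,Y)\mapsto(X,\,Y+(1-\xi_d)X),\qquad (X,Y)\mapsto(X-(1-\xi_d^{-1})Y,\,Y).$$
For this pair $\kappa=|1-\xi_d|^2$, which is $4,3,2,1$ for $d=2,3,4,6$. Now apply Theorem 2.1(2).

In type III, $B$ meets every pure symmetric outer class. By Theorem 2.1(1), these classes are generated by conjugating $b$ by $a$, $a$ by $b$, and $b$ by $c$. On $z=(p_b-p_c)/(p_a-p_c)$ these act as $\alpha$, $\nu\alpha\nu$ and $z\mapsto\xi_dz$. ∎

### 2.4 Definable subgroups

Choose a block, two distinct ports $d,d'\neq12$, and matrices $g\in\operatorname{GL}_2(k_d)$ and $g'\in\operatorname{GL}_2(k_{d'})$. The associated *basic relation* is the group of all $(x,y)\in\Gamma^2$ for which some $\beta\in B$ satisfies
$$\rho_d(\beta)=gxg^{-1},\qquad\rho_{d'}(\beta)=g'yg'^{-1}\qquad\text{in }\operatorname{PGL}_2.\tag{2}$$

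**Definition 2.3.** A subgroup of $\Gamma^r$ is *strictly definable* if it is defined by an existentially quantified finite conjunction of basic relations, with variables in $\Gamma$. A subgroup of $\operatorname{PGL}_2(\mathbb Q)^r$ is *definable* if it shares a finite-index subgroup with a strictly definable one. A homomorphism is *definable* if its graph is.

By Lemma 2.2, the groups $[4,1]$, $[4,2]$ and $[4,3]$ are basic relations. So is the relation $y=gxg^{-1}$ for any $g\in\operatorname{GL}_2(\mathbb Q)$.

Direct products, permutations and projections of coordinates, and imposing equality of two coordinates all preserve both strict definability and commensurability. Hence definable subgroups are closed under these operations. They are therefore closed under intersection and under composition of relations. Since $\operatorname{PGL}_2(\mathbb Q)$ commensurates $\Gamma$, they are also closed under conjugation in each coordinate.

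In particular, the domain and image of a definable homomorphism are definable, and so is its restriction to a definable subgroup. A homomorphism is definable as soon as its restriction to a finite-index subgroup is.

## 3 An unsolvable orbit problem

**Theorem 3.1.** *There are finitely many blocks, with groups $B_i$ and modules $E^i$, with the following property. Put $\mathbf B=\prod B_i$ and $E=\bigoplus E^i$. There is a computable sequence $W_0,W_1,\dots$ of $\tau$-invariant rational subspaces of $E$, all of the same codimension $m$, such that $\tau$ has order $12$ on each $E/W_j$ and no recursive set $X\subseteq\mathbb N$ satisfies both of the following.*

*(a) If $W_j\in\mathbf B\,W_0$, then $j\in X$.*

*(b) The subspaces $W_j$ with $j\in X$ lie in finitely many $\mathbf B$-orbits.*

We deduce this from three lemmas, each used to prove the next. Let $K=\langle\alpha,\gamma,\nu\rangle\leq\operatorname{PGL}_2(k_6)$.

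**Lemma 3.2.** *There is a homomorphism $r\colon K\to\operatorname{PGL}_2(\mathbb Z)$ with*
$$r(\alpha)(z)=1-z,\qquad r(\gamma)(z)=1/z,\qquad r(\nu)(z)=-z .$$
*For every $g\in\operatorname{GL}_2(k_6)$, the homomorphism $x\mapsto r(gxg^{-1})$ on $\Gamma\cap g^{-1}Kg$ is definable. Moreover, $G_{12}$ is definable.*

**Lemma 3.3.** *The group $[4,-4]$ is definable.*

**Lemma 3.4.** *Some definable subgroup of $\operatorname{PGL}_2(\mathbb Q)^2$ is recursively enumerable but not recursive.*

*Proof of Lemma 3.2.* Let $\Lambda=2\mathbb Z[\zeta]=\{x+y\delta:x,y\in\mathbb Z,\ x\equiv y \bmod 2\}$. The group $A=\langle\alpha,\gamma\rangle$ consists of the maps $z\mapsto\varepsilon z+\lambda$ with $\varepsilon^6=1$ and $\lambda\in\Lambda$. The group $D=\langle\gamma,\nu\rangle$ is dihedral of order $12$. Put $C=\langle\gamma\rangle$.

Non-zero elements of $\Lambda$ have modulus at least $2$, so $A\setminus C$ maps the open unit disc into its exterior. The set $D\setminus C$ exchanges the disc and its exterior, and $C$ preserves both. By ping-pong, $K=A*_CD$.

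The group $A$ acts on the three-element set $\Lambda/\delta\Lambda$, with $\alpha$ and $\gamma$ acting as distinct transpositions. Since $1-z$ and $1/z$ generate a copy of $S_3$, this defines $r$ on $A$. Since $1/z$ and $-z$ are commuting involutions, $r$ is also defined on $D$. So it is defined on $K$.

Next let $K_0=\langle\alpha,\gamma^3,\nu\rangle\leq K\cap\operatorname{PGL}_2(\mathbb Z)$. It contains
$$P=\alpha\nu=\begin{pmatrix}2&-1\\1&0\end{pmatrix},\qquad P'=\nu\gamma^3\alpha\gamma^3=\begin{pmatrix}0&-1\\1&2\end{pmatrix}.$$
We have $\kappa(P,P')=4$, $r(P)=U$ and $r(P')=L_1$. Thus $\langle P,P'\rangle$ is a rational conjugate of $G_4$ and has finite index in $K_0$. The graph of $r$ on it is conjugate to $[4,1]$. Hence $r|_{K_0}$ is definable.

Checking generators shows that $r(x)=r(y)$ for all $(x,y)\in Q\leq K\times K_0$. The first projection of $Q$ is normalised by $\nu$, so it has index at most $2$ in $K$. Compose the basic relation $\{(x,y)\in\Gamma^2:(gxg^{-1},y)\in Q\}$ with $r|_{K_0}$. The result has finite index in the graph of $x\mapsto r(gxg^{-1})$, which is therefore definable.

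It remains to treat $G_{12}$. Let $\ell=i\mathbb R\cup\{\infty\}$. We claim that
$$\operatorname{Stab}_K(\ell)=\langle z+2\delta,\ -z,\ 1/z\rangle .$$
Write an element of the stabiliser as $k=e_0\nu e_1\nu\cdots\nu e_s$ with $e_i\in A$ and $e_1,\dots,e_{s-1}\notin C$. We use induction on $s$. The case $s=0$ holds because $\Lambda\cap i\mathbb R=2\delta\mathbb Z$.

For $s\geq1$, write $e_s(z)=\varepsilon(z+\lambda)$. The distance from $0$ to $e_s\ell$ is the integer $|\operatorname{Re}\lambda|$. If it were at least $1$, ping-pong would place $k\ell$ in the image of the closed unit disc under $e_0$, contradicting $\infty\in k\ell$. So $\lambda\in2\delta\mathbb Z$. Then $k$ is a shorter word composed with $z\mapsto1/(z+\lambda)$, and the claim follows.

Take $g(z)=2\delta z$. It conjugates this stabiliser to $\langle z+1,\,-z,\,-1/(12z)\rangle$, in which $G_{12}$ is normal of index at most $4$. The definable group $\Gamma\cap g^{-1}Kg$ lies between these two groups. So $G_{12}$ is definable. ∎

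*Proof of Lemma 3.3.* Suppose that $t\geq4$ and that $G_{st}$ is definable. Both $\iota_t\langle p^s,q\rangle$ and $\iota_t\langle p,q^s\rangle$ are rational conjugates of $G_{st}$. Their intersection is $\iota_t\langle p^s,q^s\rangle$, a rational conjugate of $G_{s^2t}$. Taking $(s,t)=(3,4)$ and then $(4,9)$ shows that $G_{36}$ and $G_{144}$ are definable.

Restricting $[4,1]$ and $[4,3]$ to $G_{144}$ shows that $[144,36]$ and $[144,108]$ are definable. In particular, so is $G_{108}$.

Now put $w=(pq)^3$. The lower left entry of $\iota_4(w)$ is $\pm12$. Since $\iota_2(pq)$ has order $2$, that of $\iota_2(w)$ is $\pm2$. By (1), the pair $(p,wpw^{-1})$ has $\kappa=144$ under $\iota_4$ and $\kappa=4$ under $\iota_2$. Restricting $[4,2]$ to $\iota_4\langle p,wpw^{-1}\rangle$ and conjugating, we find that $[144,4]$ is definable.

The change of sign comes from $r$. Consider the elements
$$k=\nu\alpha\gamma=\begin{pmatrix}0&1\\-\zeta&2\end{pmatrix},\qquad e=\gamma\alpha\gamma^4=\begin{pmatrix}\zeta^2&2\zeta\\0&1\end{pmatrix}$$
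of $K$, and put $P_1=kPk^{-1}$ and $P_2=eP_1e^{-1}$. Formula (1) applies to $P$ with $v=(1,1)$. Here $kv=(1,y)$, where $y=2-\zeta=1-\zeta^2$ and $y^2=3\zeta^{-1}$. Hence
$$\det(kv,ekv)=y^2(1-2\zeta)=-3\delta\zeta^{-1},\qquad\kappa(P_1,P_2)=\frac{-27\zeta^{-2}}{\zeta^4}=-27 .$$
On the other hand, $r(P)=U$ and
$$r(k)=\begin{pmatrix}-1&1\\1&0\end{pmatrix},\qquad r(e)=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$
The two vectors in (1) are now $(-1,1)$ and $(1,2)$, so $\kappa(r(P_1),r(P_2))=9$.

Choose $g\in\operatorname{GL}_2(k_6)$ conjugating $(U,L_{-108})$ to $(P_1,P_2^4)$. By Lemma 3.2, the restriction of $x\mapsto r(gxg^{-1})$ to $G_{108}$ is definable. Its graph is a rational conjugate of $[-108,36]=[108,-36]$.

Finally, $[4,-4]$ is the composition of the definable relations
$$[4,144],\quad[144,108],\quad[108,-36],\quad[-36,-144],\quad[-144,-4],$$
because every $\iota_t$ that occurs is injective. ∎

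*Proof of Lemma 3.4.* The involutions
$$t_1(z)=1-z,\qquad t_2(z)=-z,\qquad t_3(z)=\frac z{4z-1}$$
correspond to the reflections in the sides of the ideal triangle with vertices $0,\frac12,\infty$. They generate a free product $\Delta_3$ of three groups of order $2$. It contains $G_4$ with index $2$, since $U=t_1t_2$ and $L_4=t_2t_3$. Let $x_{ij}$ be the automorphism of $\Delta_3$ that conjugates $t_j$ by $t_i$.

Permutations of the $t_i$ are induced by conjugation in $\operatorname{PGL}_2(\mathbb Q)$, so they are definable. The graph of $x_{23}$ on $G_4$ is $[4,-4]$. Hence all $x_{ij}$ are definable.

*Automorphisms of a quadrilateral group.* The elements
$$(s_1,s_2,s_3,s_4)=(t_1,\ t_2,\ t_3t_2t_3,\ t_3t_1t_3)$$
generate a subgroup $\Delta_4$ of index $2$, which is the free product of the $\langle s_i\rangle$. Let $y_{ij}$ conjugate $s_j$ by $s_i$.

The map $z\mapsto1/(4-8z)$ permutes $\frac12,\infty,0,\frac14$ cyclically, so conjugation by it permutes the $s_i$ cyclically. The automorphism $x_{32}$ exchanges $s_2$ and $s_3$ and fixes $s_1$ and $s_4$. Thus all permutations of the $s_i$ are definable. The restriction of $x_{12}$ to $\Delta_4$ is $y_{12}y_{43}$. So $y_{ij}y_{kl}$ is definable whenever $i,j,k,l$ are distinct.

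*Homomorphisms $\Delta_4\to\Delta_3$.* For an involution $d\in\Delta_3$, let $\pi_d$ send $(s_1,s_2,s_3,s_4)$ to $(t_1,t_2,t_3,d)$. Let $\mathcal D$ be the set of $d$ for which $\pi_d$ is definable.

The homomorphism on $\Delta_3$ that fixes $t_1,t_2$ and sends $t_3$ to $t_3'(z)=z/(2z-1)$ has graph $[4,2]$ on $G_4$, so it is definable. One checks that $t_3't_2t_3'=t_3$ and $t_3't_1t_3'=t_1$. Its restriction to $\Delta_4$ is therefore $\pi_{t_1}$. Using permutations, we get $t_1,t_2,t_3\in\mathcal D$.

For $\{i,j,k\}=\{1,2,3\}$ put $\vartheta_{ij}(d)=t_k\,x_{ij}(d)\,t_k$. Evaluating on generators gives
$$x_{ij}\circ\pi_d\circ y_{ij}y_{k4}=\pi_{\vartheta_{ij}(d)}.$$
So $\mathcal D$ is invariant under $\vartheta_{ij}$. As $x_{ij}x_{ik}$ is conjugation by $t_i$, the product $\vartheta_{ij}\vartheta_{ik}$ is conjugation by $t_kt_it_j$.

The six elements $t_kt_it_j$ form a set closed under inversion. The subgroup $N$ that they generate is normal, because
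$$t_1(t_1t_2t_3)t_1=t_2t_3t_1,\qquad t_2(t_1t_2t_3)t_2=(t_2t_1t_3)(t_3t_2t_1)(t_1t_3t_2),$$
and the remaining cases follow by symmetry and inversion. The quotient $\Delta_3/N$ has order $4$. We have shown that $nt_in^{-1}\in\mathcal D$ for all $n\in N$.

*Fibre products.* For a normal subgroup $J$ of $\Delta_3$, put
$$M(J)=\{(x,y)\in\Delta_3^2:xJ=yJ\}.$$
For $n\in N$, the image of $(\pi_{t_i},\pi_{nt_in^{-1}})$ is definable. It is generated by the diagonal and $(t_i,nt_in^{-1})$, so it equals $M(J)$ for $J$ the normal closure of the commutator $[t_i,n]$. The composition of $M(J)$ and $M(J')$ is $M(JJ')$. Hence $M(J)$ is definable whenever $J$ is normally generated by finitely many such commutators. It is then also recursively enumerable, and it remains to find such a $J$ that is not recursive.

Let $G_*$ be a finitely presented group with unsolvable word problem. Every countable group embeds in a quotient of $\Delta_3$ [LS77, Theorem V.10.3]. Embed $G_**\mathbb Z$ in $\Delta_3/J_0$, and let $G$ be its intersection with the image of $N$. Then $G$ has finite index in $G_**\mathbb Z$. So it is finitely presented, has trivial centre and has unsolvable word problem.

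Lift the generators of a finite presentation of $G$ to $n_1,\dots,n_s\in N$. For a word $f$ in these generators, write $\hat f\in N$ for its lift. Let $J\leq J_0$ be normally generated by the $[t_i,\hat f]$, where $i=1,2,3$ and $f$ runs over the relators.

If a word $f$ is trivial in $G$, then $\hat f$ is central modulo $J$, so $[\hat f,n_l]\in J$ for all $l$. Conversely, if all these commutators lie in $J$, then $f$ is central in $G$ and hence trivial. So $J$ is not recursive. ∎

*Proof of Theorem 3.1.* Let $S$ be given by Lemma 3.4. It is commensurable with a subgroup $S_1\leq\Gamma^2$ defined by a formula as in Definition 2.3, with free variables $x_1,x_2$.

For each basic relation in the formula, take one block of the corresponding type. For each variable, take one block of type I for each of its occurrences, and three additional ones if the variable is free. Call these the *copies* of the variable. For $\sigma=(\sigma_1,\sigma_2)\in\Gamma^2$, let $W(\sigma)\leq E$ be the direct sum of the following subspaces.

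- For each variable, the diagonal in the sum of the ports $12$ of its copies.
- For each equation $\rho_d(\beta)=gxg^{-1}$ in (2), the graph of $g$. It lies in the sum of port $d$ of the relevant copy of $x$ and port $d$ of the block of the relation.
- For $i=1,2$, the lines $\sigma_i(0),\sigma_i(1),\sigma_i(\infty)\in\mathbb P^1(\mathbb Q)$, one in port $2$ of each additional copy of $x_i$.

These spaces $W(\sigma)$ are $\tau$-invariant and have the same dimension. None contains all the ports $12$, so $\tau$ has order $12$ on $E/W(\sigma)$.

No port is used twice, and $\mathbf B$ preserves each port. Hence an element of $\mathbf B$ maps $W(1)$ to $W(\sigma)$ exactly when:

1. all copies of each variable act by the same matrix in $\operatorname{SL}_2(\mathbb Z)$;
2. the equations (2) hold in $\operatorname{GL}_2$;
3. the matrix of $x_i$ represents $\sigma_i$ for $i=1,2$.

Consider the subgroup of $\mathbf B$ on which the first condition holds and the equations (2) hold up to scalars. Its image in $\Gamma^2$ is $S_1$. By Lemma 2.2 the scalars are roots of unity in the fields $k_d$, so they define a homomorphism to a finite group. Therefore
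$$S_2=\{\sigma:W(\sigma)\in\mathbf B\,W(1)\}$$
has finite index in $S_1$.

If $S_2$ were recursive, its recursively enumerable finite-index subgroup $S\cap S_2$ would be recursive, by enumerating all its cosets in parallel. Then $S$ would be recursive. So $S_2$ is not recursive.

Enumerate $\Gamma^2$ starting with $1$, and let $W_0,W_1,\dots$ be the corresponding subspaces. Suppose a recursive set $X$ satisfies (a) and (b). If $j\notin X$, then $W_j\notin\mathbf B\,W_0$. If $j\in X$, we enumerate the finitely many orbits in (b) in parallel until $W_j$ appears. This is possible because each $B_i$ is a recursive subset of $\operatorname{Aut}(V)$. We have then decided membership in $S_2$, a contradiction. ∎

## 4 Subgroups and mapping tori of $F_n\times\mathbb Z^m$

We keep the data of Theorem 3.1 and write $V_i$ and $R_i$ for the groups $V$ and $R$ of the $i$-th block.

Both constructions use a finitely generated free group $Y$ and a surjection $\pi\colon H_1(Y;\mathbb Q)\to E$. The image of $Y$ in $E/W_j$ is a lattice. Computing a basis of it gives a surjection
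$$u_j\colon Y\to\mathbb Z^m$$
whose kernel on $H_1(Y;\mathbb Q)$ is $\pi^{-1}(W_j)$. Suppose that $\psi\in\operatorname{Aut}(Y)$ induces on $E$ an element of $\mathbf B$ taking $W_0$ to $W_j$. Then the induced isomorphism of lattices is a matrix $N\in\operatorname{GL}_m(\mathbb Z)$ with
$$Nu_0=u_j\psi.\tag{3}$$

### 4.1 The Whitehead problem for subgroups

**Theorem 4.1.** *For some $n,m$ there is a computable sequence $H_0,H_1,\dots$ of finitely generated free subgroups of $F_n\times\mathbb Z^m$, all with the same projection to $F_n$, such that the set of $j$ for which an automorphism maps $H_0$ onto $H_j$ is not recursive.*

We mark some subgroups of each $R_i$:

- in type I, the subgroup $\langle a,b\rangle$;
- in types II and III, the subgroups $\langle a^{12}\rangle$, $\langle b^{12}\rangle$ and $\langle c^{12}\rangle$;
- in type II, also $\langle(abc)^{12}\rangle$.

Let $F$ be the free product of the $V_i$ and of one infinite cyclic group $\langle t_C\rangle$ for each marked subgroup $C$. The groups $R_i$ and $t_CCt_C^{-1}$ generate their free product $Y\leq F$, and we call them the *factors* of $Y$. Let $\pi$ project each $H_1(R_i;\mathbb Q)$ to $E^i$ and vanish on the other factors. Put
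$$H_j=\{(y,u_j(y)):y\in Y\}\leq F\times\mathbb Z^m .$$

**Lemma 4.2.** *The stabiliser of $Y$ in $\operatorname{Aut}(F)$ has a finite-index subgroup whose elements preserve $\ker\pi$ and act on $E$ as elements of $\mathbf B$.*

*Proof.* We first show that the $Y$-conjugates of the factors are exactly the maximal groups among the $Y\cap gYg^{-1}$ with $g\notin Y$. Each factor lies in such an intersection: take $g\in V_i\setminus R_i$ or $g=t_C$. So it suffices to show that each such intersection lies in a conjugate of a factor.

Present $F$ by a graph of groups with a central vertex carrying the trivial group, one edge from it to each $V_i$, and one oriented loop for each $t_C$. Let $o$ be the base vertex of the Bass–Serre tree. Let $T$ be the union of the $Y$-translates of the paths from $o$ to the vertices fixed by the factors. This is a subtree.

The vertices of $T$ in $Fo$ form the orbits $Yo$ and $Yt_Co$. These orbits are distinct, because every $t_C$ has exponent sum zero on $Y$. No $t_C$-edge of $T$ terminates in $Yo$. A vertex in $Yt_Co$ has valence two in $T$, and a $t_C$-edge of $T$ terminates there.

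Every line in $T$ meets $Yo$, since the components of $T\setminus Yo$ are bounded. Its points in $Yo$ are exactly its vertices in $Fo$ at which none of its $t_C$-edges terminates. If $T$ and $gT$ share a line, it follows that $Yo$ meets $gYo$, and so $g\in Y$. For $g\notin Y$, the group $Y\cap gYg^{-1}$ therefore has no hyperbolic element. As edge stabilisers are trivial, it fixes a vertex of $T$, and so lies in a $Y$-conjugate of a factor.

Hence a finite-index subgroup of the stabiliser of $Y$ preserves the $Y$-conjugacy class of each factor. Let $\psi$ belong to it and fix $i$. After composing with conjugation by an element of $Y$, we have $\psi(R_i)=R_i$. Then $\psi$ preserves the normaliser $V_i$ of $R_i$. It preserves the $F$-conjugacy class of each marked subgroup of $R_i$, and hence its $V_i$-conjugacy class.

This defines a homomorphism to the group of automorphisms of $V_i$ that preserve $R_i$ and these classes, taken modulo conjugation by $R_i$. In types II and III, the image of $B_i$ has finite index in this group, by the definition of $B_i$ and uniqueness of roots. In type I, a finite-index subgroup is represented by automorphisms that preserve $\theta$ and $\langle a,b\rangle$ and have determinant $1$ on $H_1(\langle a,b\rangle)$. These commute with $\tau$, so they act on $E^i$ as elements of $B_i$. Intersecting the preimages of these finite-index subgroups proves the lemma. ∎

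*Proof of Theorem 4.1.* Let $X$ be the set in the statement. We verify (a) and (b) of Theorem 3.1.

For (a), let $\beta\in\mathbf B$ take $W_0$ to $W_j$. For each marked $C\leq R_i$, choose $g_C\in V_i$ with $\beta(C)=g_CCg_C^{-1}$. Extend $\beta$ to $\psi\in\operatorname{Aut}(F)$ by $t_C\mapsto t_Cg_C^{-1}$. Then $\psi$ preserves every factor of $Y$. By (3), the automorphism $\psi\times N$ maps $H_0$ onto $H_j$.

For (b), note that every automorphism of $F\times\mathbb Z^m$ preserves the centre. It therefore has the form
$$(x,z)\mapsto(\psi(x),Nz+\lambda(x))$$
with $\psi\in\operatorname{Aut}(F)$, $N\in\operatorname{GL}_m(\mathbb Z)$ and $\lambda\in\operatorname{Hom}(F,\mathbb Z^m)$. If it maps $H_0$ onto $H_j$, then $\psi(Y)=Y$ and $u_j\psi=Nu_0+\lambda|_Y$.

Let $Z$ be the kernel of $H_1(Y;\mathbb Q)\to H_1(F;\mathbb Q)$, and put $Z_j=Z\cap\pi^{-1}(W_j)$. Since $\lambda$ vanishes on $Z$, we get $\psi_*Z_0=Z_j$. So the $Z_j$ with $j\in X$ lie in finitely many orbits of the subgroup in Lemma 4.2.

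The space $Z$ contains each $(\tau-1)H_1(R_i;\mathbb Q)$, and $\tau-1$ is invertible on $E$. Hence $\pi(Z)=E$ and $\pi(Z_j)=W_j$. This gives (b). ∎

### 4.2 The isomorphism problem for mapping tori

**Theorem 4.3.** *For some $n,m$ there is a computable sequence $\Phi_0,\Phi_1,\dots$ of automorphisms of $F_n\times\mathbb Z^m$ such that none of the following conditions on $j$ is decidable.*

1. *$\Phi_j$ is conjugate to $\Phi_0$ in $\operatorname{Aut}(F_n\times\mathbb Z^m)$.*
2. *$\Phi_j$ is conjugate to $\Phi_0$ in $\operatorname{Out}(F_n\times\mathbb Z^m)$.*
3. *The mapping tori of $\Phi_j$ and $\Phi_0$ are isomorphic.*

Let $\bar V_i$ be the quotient of $V_i$ by the relations
$$c^{12}=1\ \text{ (type I)},\qquad a^{12}=b^{12}=c^{12}=1\ \text{ (type II)},\qquad a^4=b^4=1\ \text{ (type III)}.$$
The map $\theta$ descends to $\bar V_i$ and is injective on the finite factors, so its kernel $\bar R_i$ is free. For each port $d$, every affine action with linear part $\xi_d^\theta$ satisfies these relations. Hence the projection to $E^i$ factors through $H_1(\bar R_i;\mathbb Q)$. The group $B_i$ acts on $\bar V_i$ and $\bar R_i$.

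We define $\varphi_i\in\operatorname{Aut}(\bar R_i)$ as follows. In types II and III, it is conjugation by $v=abc$ and $v=c$ respectively. In type I, $\bar R_i$ is the free product of the twelve groups $c^l\langle a,b\rangle c^{-l}$. There, $\varphi_i$ first conjugates the factor $\langle a,b\rangle$ by $aba^{-1}b^{-1}$ and then conjugates the whole group by $c$. In every case $\varphi_i$ commutes with $B_i$ and induces $\tau$ on homology.

Now let $Y$ be the free product of the $\bar R_i$, with the evident map $\pi$, and let $\varphi$ be the free product of the $\varphi_i$. Splitting each group of type I into its twelve factors, we write $Y=Y_1*\dots*Y_s$, where $s\geq2$. The automorphism $\varphi^{12}$ acts on $Y_l$ as conjugation by an element $w_l\in Y_l$. This element is $v^{12}$ or the commutator of a basis, so it is non-trivial and is not a proper power in $Y_l$.

Let $M_j\in\operatorname{GL}_m(\mathbb Z)$ be the matrix with $M_ju_j=u_j\varphi$. It has order $12$. Define an automorphism of $Y\times\mathbb Z^m$ by
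$$\Phi_j(x,z)=\bigl(\varphi(x),\,M_j(z+u_j(x))\bigr).$$
Then
$$\Phi_j^{12}(x,z)=(\varphi^{12}(x),\,z+12u_j(x)).\tag{4}$$

Put $\Pi=Y\rtimes_\varphi\langle t\rangle$ and $\Pi'=Y\rtimes\langle t^{12}\rangle$. The element $z_l=w_l^{-1}t^{12}$ centralises $Y_l$. Since $\varphi^{12}$ acts trivially on homology, the Wang sequence gives
$$H_2(\Pi';\mathbb Q)\cong H_1(Y;\mathbb Q).\tag{5}$$
Here the class of $x\in Y_l$ corresponds to the class of the torus given by the commuting pair $(z_l,x)$, and conjugation by $t$ corresponds to $\varphi_*$.

**Lemma 4.4.** *The stabiliser of $\Pi'$ in $\operatorname{Aut}(\Pi)$ has a finite-index subgroup whose elements, acting through (5), preserve $\ker\pi$ and act on $E$ as elements of $\mathbf B$.*

*Proof.* The group $\Pi'$ is the fundamental group of a star of groups. The central vertex group is $\langle w_1,\dots,w_s\rangle\times\langle t^{12}\rangle$, the leaves are $Y_l\times\langle z_l\rangle$, and the edge groups are $\langle w_l,t^{12}\rangle\cong\mathbb Z^2$.

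In the Bass–Serre tree, the stabilisers of two distinct edges at a vertex meet in the centre of the vertex group. The centres of adjacent vertex groups meet trivially. So the fixed set of a non-trivial element has diameter at most $2$.

It follows that hyperbolic elements have cyclic centralisers. The centraliser of a non-trivial elliptic element preserves its bounded fixed set, and hence fixes a vertex in it. Such a centraliser is therefore abelian or a whole vertex group. Thus the vertex groups are exactly the non-abelian centralisers of non-trivial elements. The edge groups are exactly the intersections of two vertex groups that are isomorphic to $\mathbb Z^2$. Both families are preserved by automorphisms of $\Pi'$.

Pass to the finite-index subgroup that acts trivially on $\Pi/\Pi'$ and preserves the $\Pi'$-conjugacy class of each leaf group. Its action on (5) commutes with $\varphi_*$. Each of its elements $\psi$ induces an outer automorphism $\psi_l$ of $Y_l=(Y_l\times\langle z_l\rangle)/\langle z_l\rangle$, which preserves the conjugacy class of $\langle w_l\rangle$. After passing to finite index again, neither $z_l$ nor $w_l$ is inverted. Then $\psi$ acts on the summand $H_1(Y_l;\mathbb Q)$ of (5) as $\psi_l$.

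For a block of type I, $\psi$ preserves the class of $aba^{-1}b^{-1}$, so it acts on $H_1(\langle a,b\rangle)$ through $\operatorname{SL}_2(\mathbb Z)$. As it commutes with $\tau$, it acts on $E^i$ as an element of $B_i$.

For a block of type II or III we have $Y_l=\bar R_i$. The normaliser of the leaf group in $\Pi$ is $\bar R_i\rtimes\langle t\rangle$. Its quotient by $\langle z_l\rangle$ is $\bar V_i$, via $t\mapsto v$. So $\psi_l$ extends to an automorphism of $\bar V_i$, well defined up to conjugation by $\bar R_i$. This extension preserves the conjugacy class of $v^{12}$, and hence that of $v$.

On a finite-index subgroup, the extension also preserves the finitely many conjugacy classes of torsion elements, and so it is pure symmetric. By Theorem 2.1, it is then induced by an element of $B_i$ up to an inner automorphism of $\bar V_i$. Since $\bar R_i$ has finite index in $\bar V_i$, a last passage to finite index completes the proof. ∎

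*Proof of Theorem 4.3.* Condition 1 implies condition 2, which implies condition 3. By Theorem 3.1, it suffices to verify (a) for condition 1 and (b) for condition 3.

Suppose that $\beta\in\mathbf B$ takes $W_0$ to $W_j$, and let $\psi$ be its action on $Y$. As $\psi$ commutes with $\varphi$, the matrix $N$ in (3) satisfies $NM_0=M_jN$. Hence $\psi\times N$ conjugates $\Phi_0$ to $\Phi_j$. This is (a).

Let $\Omega_j$ be the mapping torus of $\Phi_j$, so that $\Omega_j/\mathbb Z^m=\Pi$. An abelian normal subgroup of $\Pi$ meets $Y$ trivially and therefore centralises $Y$. No positive power of $\varphi^{12}$ is inner, since $w_1^k\neq w_2^k$ for $k\geq1$. So such a subgroup is trivial, and $\mathbb Z^m$ is the largest abelian normal subgroup of $\Omega_j$.

As $M_j$ has order $12$, the centraliser of $\mathbb Z^m$ in $\Omega_j$ is a central extension of $\Pi'$ by $\mathbb Z^m$. Its class defines a map
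$$\partial_j\colon H_2(\Pi';\mathbb Q)\to\mathbb Q^m.$$
Up to a global sign, this map sends the torus of a commuting pair to the commutator of lifts of that pair. By (4), it corresponds under (5) to $\pm12u_j$. Hence $\ker\partial_j=\pi^{-1}(W_j)$.

An isomorphism $\Omega_0\to\Omega_j$ preserves $\mathbb Z^m$ and its centraliser. It thus induces an automorphism of $\Pi$ that preserves $\Pi'$ and takes $\ker\partial_0$ to $\ker\partial_j$. By Lemma 4.4, the corresponding $W_j$ lie in finitely many $\mathbf B$-orbits. This is (b). ∎

## 5 Conclusion and outlook

We have shown that a free abelian direct factor makes the Whitehead problem for subgroups of a free group unsolvable, and that the mapping tori of $F_n\times\mathbb Z^m$ cannot be classified by an algorithm. In both proofs, the role of $\mathbb Z^m$ is to record a subspace of homology. That subspace ties together automorphisms of different free factors.

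Our $n$ and $m$ depend on a presentation with unsolvable word problem, and we have not tried to make them small. It would be interesting to know the least possible $m$. The construction says nothing about $F_n\times\mathbb Z$.

One can also replace $F_n$ by the fundamental group of a closed surface. Blocks of types I and II come from surfaces, but the block of type III does not. It supplied both the infinite-index subgroup $G_{12}$ and the change of sign in Lemma 3.3, so the surface case would need a substitute for these two steps.
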